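\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Adjugates and invariants of two $4\times4$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eshmatov, Garc\'ia-Mart\'inez and Turdibaev proved by computer that the algebra of invariants of two $4\times4$ matrices is defined by $105$ relations among its $32$ standard generators. We give a proof that can be checked by hand. All the relations come, by explicit formulas, from the fact that the adjugate of a singular matrix has rank at most one. The argument also yields a Hironaka decomposition and shows that the number $105$ cannot be lowered.
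\end{abstract}

\maketitle

\section{Introduction}

Let $C_{nd}$ be the algebra of polynomial functions of $d$ complex $n\times n$ matrices that are invariant under simultaneous conjugation. By the theorems of Procesi~\cite{Pr} and Razmyslov~\cite{Ra}, traces of words generate $C_{nd}$ and the Cayley--Hamilton identity accounts for their relations. Extracting a minimal presentation from this description is hard, and it has been done in very few cases.

For two matrices, $C_{22}$ is a polynomial algebra and $C_{32}$ has a single relation, computed by Nakamoto~\cite{Na} and simplified by Aslaksen, Drensky and Sadikova~\cite{ADS}. For $C_{42}$, Teranishi~\cite{T1,T2} found a system of parameters and the Hilbert series, whose formula was corrected by Berele and Stembridge~\cite{BS}. Drensky and Sadikova~\cite{DS} found a minimal set of $32$ generators, and Drensky and La~Scala~\cite{DL} found the relations of degree at most $14$.

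The description was completed by Eshmatov, Garc\'ia-Mart\'inez and Turdibaev~\cite{EGT}. Their main theorem presents $C_{42}$ by $105$ relations, the highest of bidegree $(10,10)$. They produce the relations by computing Poisson brackets of traces up to degree $16$, verify them by machine, and prove that they suffice by a demanding Gr\"obner basis computation in $30$ variables. We know of no other proof.

The present paper obtains the presentation without a computer. From earlier work on $C_{42}$ we need only the generators, the absence of relations below degree $12$, and the Hilbert series, all of which are also starting points of~\cite{EGT}. We work with traces of products of the matrices $\adj(\lambda I_4-sA-tB)$. On the quartic curve $\det(\lambda I_4-sA-tB)=0$ such a matrix has rank at most one, so a trace in which it occurs twice splits as a product. This rule supplies every relation. Only the leading terms of the relations and two lower terms are needed to see that $48$ monomials span the quotient by the parameters, and the Hilbert series then finishes the proof.

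Several of the ideas come from elsewhere. Traces of products of spectral projectors, divided by a cyclic product of differences, were related by Dubrovin~\cite{Du1,Du2} to logarithmic derivatives of theta functions. Our generators were suggested by that picture, by Fay's identities for the Szeg\H{o} kernel~\cite{Fay}, and by the link between isospectral matrices and Jacobians~\cite{Be}, although no result on curves is used below. Domokos and Drensky~\cite{DD} explained the relation of $C_{32}$ by means of ternary forms. Reading the relations modulo the parameters was proposed in~\cite{DL}, and the final comparison of Hilbert series is as in~\cite{EGT}.

\section{Preliminaries}

Let $X,Y$ be generic $4\times4$ matrices and $A,B$ their traceless parts. Then $C_{42}=\CC[a_1,a_2]\otimes R$, where $a_1=\Tr(X)$, $a_2=\Tr(Y)$, and $R$ is generated by the traces of words in $A$ and $B$~\cite{Pr}. The algebra $R$ is bigraded by the degrees in $A$ and $B$. An invariant is \emph{even} if it is fixed by transposing $A$ and $B$, and \emph{odd} if it changes sign.

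\subsection{Generators and defining relations}
The invariants $a_3,\dots,a_{32}$ are recalled in Appendix~\ref{app:gen}, with the numbering of~\cite{EGT}. Their degrees are at most $10$.

\begin{theorem}[{\cite{DS}; see also \cite[Section~1]{DL}}]\label{th:DS}
The elements $a_3,\dots,a_{32}$ generate $R$ and satisfy no relation of degree less than $12$.
\end{theorem}

\subsection{Hilbert series}
By \cite{T2,BS}, in the form given in \cite[Table~5]{Do}, the Hilbert series of $R$ is
\begin{equation}\label{eq:hilb}
\frac{h(q)}{(1-q^2)^3(1-q^3)^4(1-q^4)^6(1-q^6)^2},
\end{equation}
where
\begin{align*}
h(q)={}&1+2(q^5+q^6+q^7)+4(q^8+q^9+q^{10}+q^{11})+2q^{12}\\
&+4(q^{13}+q^{14}+q^{15}+q^{16})+2(q^{17}+q^{18}+q^{19})+q^{24}.
\end{align*}

\subsection{Traces of adjugates}
The letters $x,y,z,w,x_1,x_2,\dots$ denote generic points of $\CC^3$, with coordinates $x=(\lambda_x,s_x,t_x)$. A \emph{form} is a polynomial in the coordinates of such points, and its arguments are written as subscripts. Put
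\[
Z_x=s_xA+t_xB,\qquad M_x=\lambda_xI_4-Z_x,\qquad F_x=\det M_x,\qquad N_x=\adj M_x .
\]
Dropping the subscript, we have
\begin{equation}\label{eq:FN}
\begin{aligned}
F&=\lambda^4+f_2\lambda^2+f_3\lambda+f_4,\\
N&=Z^3+\lambda Z^2+(\lambda^2+f_2)Z+(\lambda^3+f_2\lambda+f_3)I_4,
\end{aligned}
\end{equation}
where $f_j$ is homogeneous of degree $j$ in $s,t$. Let $\Lambda\subset R$ be the algebra generated by the twelve coefficients of $f_2,f_3,f_4$.

The sign $\equiv$ means congruence modulo $F_x,F_y,\dots$, for all the points involved. As $F$ is monic in $\lambda$, every form is congruent to a unique \emph{remainder} of degree at most $3$ in each $\lambda$. We set
\[
\tau_{x_1\cdots x_k}=\Tr(N_{x_1}\cdots N_{x_k}).
\]

\begin{lemma}\label{lem:split}
For any matrices $U,V$,
\begin{equation}\label{eq:split}
\Tr(N_xUN_xV)\equiv\Tr(N_xU)\Tr(N_xV).
\end{equation}
Consequently,
\begin{equation}\label{eq:bin}
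\begin{aligned}
\tau_{xyz}\tau_{zyx}&\equiv\tau_{xy}\tau_{yz}\tau_{zx},\\
\tau_{xyz}\tau_{xzw}&\equiv\tau_{xz}\tau_{xyzw},\\
\tau_{xyzw}\tau_{zyx}&\equiv\tau_{xy}\tau_{yz}\tau_{xzw},\\
\tau_{xyzw}\tau_{wzyx}&\equiv\tau_{xy}\tau_{yz}\tau_{zw}\tau_{wx}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The $2\times2$ minors of an adjugate are divisible by the determinant. Hence $N_xUN_x\equiv\Tr(N_xU)N_x$, which gives~\eqref{eq:split}. Use~\eqref{eq:split} to join the two factors on each left side of~\eqref{eq:bin} at $x$. This produces the cyclic words $xyzxzy$, $xyzxzw$, $xyzwxzy$ and $xyzwxwzy$. Splitting them at the repeated letters other than $x$ gives the right sides.
\end{proof}

\subsection{Division by brackets}
Write
\[
[xy]=s_xt_y-t_xs_y,\qquad [xyz]=\det(x,y,z),\qquad
\Delta_{x_1\cdots x_k}=[x_1x_2][x_2x_3]\cdots[x_kx_1].
\]
On forms with complex coefficients we use Fischer's inner product~\cite{Fi}: distinct monomials are orthogonal, and the squared norm of a monomial is the product of the factorials of its exponents. Linear operators on these forms are extended linearly to forms with other coefficients.

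Let $D\neq0$ be a product of brackets. For a form $f$, define $\langle f\rangle_D$ by taking the remainder of $f$, projecting it orthogonally onto the multiples of $D$, and dividing by $D$. This operation is linear and kills $f$ if $f\equiv0$. Moreover, $\langle Dg\rangle_D=g$ whenever $Dg$ has degree at most $3$ in each $\lambda$.

For $f$ homogeneous of degree $a$ in $s_x,t_x$ and degree $b$ in $s_y,t_y$, and free of the $\lambda$'s, put
\[
\pi_{xy}f=\frac{a!}{(a+b)!}\,(s_y\partial_{s_x}+t_y\partial_{t_x})^b\,(f|_{y=x}).
\]
This is the first term of the Clebsch--Gordan expansion. It agrees with $f$ at $y=x$, and it is killed by $\partial_{s_x}\partial_{t_y}-\partial_{t_x}\partial_{s_y}$, the adjoint of multiplication by $[xy]$. So $\pi_{xy}$ is the orthogonal projection whose kernel consists of the multiples of $[xy]$.

If $\lambda,s,t$ are given the bidegrees $(0,0),(-1,0),(0,-1)$, then all the forms constructed below are bihomogeneous, and so are their coefficients.

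\section{Description of the approach}

\subsection{Overview}
Dividing $\tau$ by $\Delta$ leaves a multilinear form on $\CC^3$. These forms give a new system of generators of $R$, in which the leading terms of the identities of Lemma~\ref{lem:split} can be read off. We select $107$ relations, two of which eliminate superfluous generators, and count dimensions modulo the parameters.

\subsection{Initial considerations}
For $k\ge2$ and $m\in\mathbb N^k$, let $\sigma_m=\Tr(Z_{x_1}^{m_1}\cdots Z_{x_k}^{m_k})$. On forms in the $s$'s and $t$'s of multidegree $m$, consider the positive semidefinite operator
\[
\Pi=\pi_{x_1x_2}+\pi_{x_2x_3}+\dots+\pi_{x_kx_1}.
\]
Let $\Pi^+$ be inverse to $\Pi$ on its image and zero on its kernel.

\begin{lemma}\label{lem:interp}
There are forms $\omega_m$ such that
\begin{equation}\label{eq:rec}
\sigma_m=\Delta_{x_1\cdots x_k}\,\omega_m+\Pi^+(\Pi\sigma_m).
\end{equation}
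The form
$\Omega_{x_1\cdots x_k}=\sum_{m\in\{2,3\}^k}\lambda_{x_1}^{3-m_1}\cdots\lambda_{x_k}^{3-m_k}\omega_m$
is multilinear and cyclically symmetric. Let $V_k$ be the $\Lambda$-module spanned by $1$ and the coefficients of the forms $\Omega$ with at most $k$ arguments. Then all the $\sigma_m$ have coefficients in $V_k$, and
\begin{equation}\label{eq:tau}
\tau_{x_1\cdots x_k}=\Delta_{x_1\cdots x_k}\Omega_{x_1\cdots x_k}+\rho_{x_1\cdots x_k},
\end{equation}
where $\rho_{x_1\cdots x_k}$ has coefficients in $V_{k-1}$.
\end{lemma}

\begin{proof}
The difference $\sigma_m-\Pi^+\Pi\sigma_m$ lies in $\ker\Pi$, which is the intersection of the kernels of the $k$ projections. It is therefore divisible by each bracket in $\Delta$. For $k\ge3$ these brackets are coprime, and~\eqref{eq:rec} follows.

For $k=2$, the form $\Pi^+\Pi\sigma_m=\pi_{x_1x_2}\sigma_m$ is the average of the traces of all rearrangements of the word $Z_{x_1}^{m_1}Z_{x_2}^{m_2}$. When $Z_{x_1}=Z$ and $Z_{x_2}=Z+\varepsilon Z'$, all these traces agree modulo $\varepsilon^2$, by cyclicity. So the difference is divisible by $[x_1x_2]^2$, as required.

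The form $\omega_m$ has degree $m_i-2$ in $x_i$. Thus $\Omega$ is multilinear, and $\omega_m=0$ if some $m_i\le1$. The construction commutes with rotations of the points, so $\Omega$ is cyclically symmetric.

Each $\pi_{x_ix_{i+1}}\sigma_m$ is computed from $\sigma_m|_{x_{i+1}=x_i}$, a trace in $k-1$ points. By induction, starting from $V_1=\Lambda$ and Newton's formulas, the last term of~\eqref{eq:rec} has coefficients in $V_{k-1}$. So $\sigma_m$ has coefficients in $V_k$ when all $m_i\le3$, and the Cayley--Hamilton theorem reduces larger exponents to this case. Expanding $\tau$ by~\eqref{eq:FN} and substituting~\eqref{eq:rec} gives~\eqref{eq:tau}.
\end{proof}

Let $\mathbf u,\mathbf v$ be nonempty words such that the letters of $x\mathbf u\mathbf v$ are distinct. Since $\Delta_{x\mathbf ux\mathbf v}=\Delta_{x\mathbf u}\Delta_{x\mathbf v}$, formulas~\eqref{eq:split} and~\eqref{eq:tau} give
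\begin{equation}\label{eq:Osplit}
\Omega_{x\mathbf ux\mathbf v}
=\big\langle\tau_{x\mathbf u}\tau_{x\mathbf v}-\rho_{x\mathbf ux\mathbf v}\big\rangle_{\Delta_{x\mathbf u}\Delta_{x\mathbf v}}.
\end{equation}

\subsection{Degrees less than 12}\label{ss:low}
Cyclic symmetry allows us to write
\begin{equation}\label{eq:PTQL}
\begin{aligned}
\Omega_{xy}&=P_{xy},\\
\Omega_{xyz}&=T_{xyz}+[xyz]\,Q,\\
\Omega_{xyzw}&=\tfrac12(\Omega_{xyzw}+\Omega_{zyxw})+[xzw]L_y+[xyz]L_w,
\end{aligned}
\end{equation}
where $P$ and $T$ are symmetric, $Q\in R$, and $L$ is linear. For the last line, note that $\frac12(\Omega_{xyzw}-\Omega_{zyxw})$ is skew in $x,z$ and in $y,w$. It is thus a bilinear function of $x\times z$ and $y\times w$, and rotating the four points shows that this function is skew. So it is a linear function of $(x\times z)\times(y\times w)=[xzw]\,y+[xyz]\,w$. The other summand, $\frac12(\Omega_{xyzw}+\Omega_{zyxw})$, is the polarization of $\Omega_{xyxw}$, which~\eqref{eq:Osplit} expresses through $\Lambda,P,T,Q$.

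Transposition reverses words, so it sends $\Omega_{x_1\cdots x_k}$ to $(-1)^k\Omega_{x_k\cdots x_1}$. Hence $\Lambda,P,Q$ are even, while $T,L$ are odd.

On $P,T,L$, the subscripts $0,1,2$ stand for the standard basis vectors $e_0,e_1,e_2$. The elements $P_{00},T_{000},Q,L_0$ have bidegrees $(2,2),(3,3),(4,4),(5,5)$. Changing a subscript $0$ to $1$ adds $(1,0)$, and changing it to $2$ adds $(0,1)$. For example, \eqref{eq:rec} with $m=(2,2)$ gives
\[
P_{00}=\tfrac13\big(\Tr(ABAB)-\Tr(A^2B^2)\big)=\tfrac13a_{15}.
\]

\begin{lemma}\label{lem:gen}
The algebra $R$ is generated over $\Lambda$ by the $P_{ij}$, $T_{ijk}$, $Q$ and $L_i$.
\end{lemma}

\begin{proof}
The subalgebra $R'$ that they generate contains $V_4$. Suppose that $k\ge5$ and $V_{k-1}\subset R'$. By~\eqref{eq:Osplit}, the multilinear form $\Omega_{x_1\cdots x_k}$, taken with values in $R/R'$, vanishes when two cyclically non-adjacent arguments coincide. It therefore changes sign when two such arguments are exchanged. For $k\ge5$ these transpositions generate the symmetric group. An alternating $k$-form on $\CC^3$ is zero, so $V_k\subset R'$. Finally, the trace of any word is a coefficient of some $\sigma_{(1,\dots,1)}$.
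\end{proof}

Let $S$ be the polynomial ring on these $12+6+10+1+3$ generators, and let $S_0\subset S$ be the subring on the $30$ variables other than $L_1,L_2$. As $L_1,L_2$ have degree $11$, Theorem~\ref{th:DS} shows that $S_0$ maps onto $R$. Express each variable of $S_0$ through the $a_i$, and each $a_i$ through the variables of $S_0$. The composite $\CC[a_3,\dots,a_{32}]\to S_0\to\CC[a_3,\dots,a_{32}]$ is the identity, since the $a_i$ have no relations in low degree. Both rings are polynomial in $30$ variables, so both maps are isomorphisms. From now on we identify
\[
S_0=\CC[a_3,\dots,a_{32}].
\]
In particular, $S\to R$ is injective in degrees at most $10$.

We call the twelve generators of $\Lambda$ and $P_{00},P_{11},P_{22}$ \emph{primary}. They generate $\cP=\CC[a_3,\dots,a_{15},a_{18},a_{20}]$, because either list generates the same subring of $S_0$ as all the elements of degree at most $4$ and of bidegrees $(4,2)$ and $(2,4)$.

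\subsection{Higher degrees}\label{ss:rel}
Formulas \eqref{eq:rec}--\eqref{eq:PTQL}, together with the Cayley--Hamilton theorem, compute $\tau$ in at most four points and $\rho$ in at most five points in terms of the new generators. We carry out this recursion in $S$, fixing arbitrarily the letter at which each trace is read, and regard these forms as having coefficients in $S$. A \emph{relation} is an element of the kernel of $S\to R$. The even part $E^+$ and the odd part $E^-$ of a relation $E$ are relations.

Give the variables of $\Lambda,P,T,Q,L$ the \emph{weights} $0,2,3,3,4$. The part of highest weight of a polynomial is its \emph{leading part}, and dots will denote terms of lower weight. In $k$ points, $\rho$ has weight less than $k$. By~\eqref{eq:Osplit} we have $\Omega_{xyxw}=P_{xy}P_{xw}+\cdots$, and so
\[
\Omega_{xyzw}=\tfrac12(P_{xy}P_{zw}+P_{xw}P_{yz})+[xzw]L_y+[xyz]L_w+\cdots.
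\]

We now define five forms whose coefficients are relations. By~\eqref{eq:Osplit}, the form
\[
H_{xyzw}=\langle\tau_{xyz}\tau_{xw}-\rho_{xyzxw}\rangle_{\Delta_{xyz}\Delta_{xw}}
\]
maps to $\Omega_{xyzxw}$ in $R$. By cyclic symmetry, $E_1=H_{xxyw}-H_{xwxy}$ maps to zero. In each line of~\eqref{eq:bin}, the product $D$ of the $\Delta$'s of the factors is the same on both sides. Apply $\langle\,\cdot\,\rangle_D$ to the left side minus the right side, then put $w=x$, and call the results $E_2,\dots,E_5$. With $\delta=[xyz]$ and $K=\frac12(P_{xy}P_{xz}+P_{xx}P_{yz})$, formula~\eqref{eq:tau} gives
\begin{align*}
E_1&=P_{xw}T_{xxy}-P_{xy}T_{xxw}+\cdots,\\
E_2&=T_{xyz}^2-\delta^2Q^2-P_{xy}P_{yz}P_{zx}+\cdots,\\
E_3&=(T_{xyz}+\delta Q)T_{xxz}-P_{xz}(K+\delta L_x)+\cdots,\\
E_4&=(K+\delta L_x)(T_{xyz}-\delta Q)-P_{xy}P_{yz}T_{xxz}+\cdots,\\
E_5&=K^2-\delta^2L_x^2-P_{xy}P_{yz}P_{zx}P_{xx}+\cdots.
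\end{align*}

For a form $g$ that is quadratic in $x$ and linear in $z$, let $g(x,x';z)$ be its polarization in $x$, and set $g^\sharp=g(x,w;z)+g(z,w;x)-g(x,z;w)$. This is the only form that is linear in each of $x,z,w$, symmetric in $x,z$, and equal to $g$ at $w=x$. Hence
\begin{align*}
\langle E_3^-\rangle_\delta^\sharp&=QT_{xzw}-P_{xz}L_w+\cdots,\\
\langle E_4^+\rangle_\delta^\sharp&=T_{xyz}L_w-\tfrac12Q(P_{xw}P_{yz}+P_{zw}P_{xy})+\cdots.
\end{align*}

Let $J\subset S$ be the ideal generated by the following $107$ relations. Each of them is bihomogeneous, and either even or odd.

\begin{enumerate}
\item[(a)] Write $x=(\xi_0,\xi_1,\xi_2)$. For each cyclic permutation $(i,j,k)$ of $(0,1,2)$, take the coefficients of the cubic form
\[
E_1^-|_{y=e_j,\,w=e_i}=P_{xi}T_{xxj}-P_{xj}T_{xxi}+\cdots,
\]
except those of $\xi_j^2\xi_k$ and $\xi_j\xi_k^2$. These are $24$ relations of degrees $11$ to $15$.

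\item[(b)] Take the coefficients of $E_2$. This form is quadratic in each of $x,y,z$. It is also even and symmetric, because the coefficients of $\tau_{xy}$ and $\tau_{xyz}$ have degree at most $9$, so that these forms keep their symmetries in $S$. This gives $\binom83=56$ relations of degrees $12$ to $18$.

\item[(c)] Take the coefficients $QT_{ijk}-P_{ij}L_k+\cdots$ of $\langle E_3^-\rangle_\delta^\sharp$ with $i\le j$ and $(ij,k)\neq(02,1),(12,1),(12,2)$. These are $15$ relations of degrees $14$ to $17$.

\item[(d)] Take the coefficients $T_{ijk}L_0-\frac12Q(P_{0i}P_{jk}+P_{0j}P_{ik})+\cdots$ of $\langle E_4^+\rangle_\delta^\sharp$ with $i\le j\le k$. These are $10$ relations of degrees $16$ to $19$.

\item[(e)] Evaluate $-E_4^-$ and $-E_5^+$ at $(x,y,z)=(e_0,e_1,e_2)$. This gives two relations, of bidegrees $(9,9)$ and $(10,10)$:
\begin{gather*}
QL_0+P_{01}P_{12}T_{002}-\tfrac12(P_{01}P_{02}+P_{00}P_{12})T_{012}+\cdots,\\
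L_0^2-\tfrac14(P_{01}P_{02}-P_{00}P_{12})^2+\cdots.
\end{gather*}
\end{enumerate}

\subsection{Two lower terms}\label{ss:lower}
Exactly two of these relations have degree $11$, namely
\begin{equation}\label{eq:elim}
P_{00}T_{001}-P_{01}T_{000}+\cdots\qquad\text{and}\qquad P_{02}T_{000}-P_{00}T_{002}+\cdots,
\end{equation}
of bidegrees $(6,5)$ and $(5,6)$. By Theorem~\ref{th:DS} neither lies in $S_0$. So the first is a nonzero constant multiple of $L_1$ plus an element of $S_0$, and likewise the second with $L_2$.

The other term that we need is the part of $E_2$ linear in $Q$.

\begin{lemma}\label{lem:G}
Up to terms of degree at most $2$ in the $P_{ij}$ with coefficients in $\Lambda$,
\[
E_2=T_{xyz}^2-\delta^2Q^2-P_{xy}P_{yz}P_{zx}-2QG_{xyz},
\]
where $G$ has coefficients in $V_2$. Modulo the primary variables, $G_{xxx}=3\lambda_x^4P_{xx}$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_{xyz}$ and $\rho=\rho_{xyz}$. The coefficients of $\delta\rho$ and of its remainder have degree at most $10$, so we may compute them in $R$. Insert
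\[
\delta I_4=[yz]M_x+[zx]M_y+[xy]M_z
\]
between $N_x$ and $N_y$ in $\tau_{xyz}$. Since $N_xM_x\equiv0\equiv M_yN_y$, we get
\begin{equation}\label{eq:insert}
\delta\,\tau_{xyz}\equiv[xy]\Tr(N_xM_zN_yN_z).
\end{equation}
So the remainder of $\delta\tau_{xyz}$ is divisible by $[xy]$, and by cyclic symmetry it is divisible by $\Delta$. Thus the remainder of $\delta\rho$ equals $\Delta G$, where $G$ is cyclically symmetric, is quadratic in each point, and has coefficients in $V_2$. The elements of $V_2$ are even, so $\rho_{zyx}=\rho$ and
\[
\tau_{xyz}\tau_{zyx}=(\Delta\delta Q+\rho)^2-\Delta^2T_{xyz}^2 .
\]
Subtracting $\tau_{xy}\tau_{yz}\tau_{zx}$ and applying $\langle\,\cdot\,\rangle_{-\Delta^2}$ gives the first claim.

Now cancel $[xy]$ from the remainders in~\eqref{eq:insert} and put $y=x$. By~\eqref{eq:split},
\[
\Delta_{xz}G_{xxz}\equiv\Tr(N_xM_z)\,\tau_{xz}.
\]
Here $\Tr(N_xM_z)$ is the derivative of $F$ at $x$ in the direction $z$. Modulo the primary variables we have $F_x=\lambda_x^4$, $\Tr(N_xM_z)=4\lambda_x^3\lambda_z$ and $\tau_{xz}=\Delta_{xz}P_{xz}+4\lambda_x^3\lambda_z^3$. Therefore
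\[
G_{xxz}=4\lambda_x^3\lambda_zP_{xz}+\lambda_x^4\,g(z)
\]
for some quadratic form $g$. By cyclic symmetry, at $z=x$ the derivative of $G_{xxz}$ in $x$ is twice its derivative in $z$. In the direction $e_i$, for $i=1,2$, this reads $4P_{xi}=2(4P_{xi}+\partial_ig(x))$. Hence $g(x)=-P_{xx}+b\lambda_x^2$. The coefficient $b$ has degree $4$, so it vanishes modulo the primary variables.
\end{proof}

\subsection{Reduction modulo the primary variables}
Let $\cB$ be the quotient of $S/J$ by the primary variables. Put $p_0=P_{12}$, $p_1=P_{02}$, $p_2=P_{01}$ and $\CC[p]=\CC[p_0,p_1,p_2]$.

\begin{proposition}\label{prop:48}
The $48$ monomials of Appendix~\ref{app:sec} span $\cB$.
\end{proposition}

\begin{proof}
In $\cB$, let $\cE=\CC[p]+\CC[p]Q$ and $\cO=\sum\CC[p]T_{ijk}$. By~\eqref{eq:elim}, $L_1$ and $L_2$ are nonzero multiples of $p_2T_{000}$ and $p_1T_{000}$, respectively, so they lie in $\cO$.

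\smallskip
\emph{Step 1: $\cB=\cE+\cO+\CC L_0$.}
By (b) and Lemma~\ref{lem:G}, $T_{xyz}^2-[xyz]^2Q^2\in\cE$ for all $x,y,z\in\CC^3$. Taking $z=x+\varepsilon y$ gives $T_{xxy}T_{xyy}\in\cE$. Taking all three points equal to $x+\varepsilon y$, the coefficient of $\varepsilon^3$ gives $T_{xxx}T_{yyy}+9T_{xxy}T_{xyy}\in\cE$. So $\cE$ contains $T_{xxx}T_{yyy}$, hence every product of two coefficients of $T$, and hence also $Q^2$. Thus $\cE$ is a subring containing $\cO\cdot\cO$.

The lower terms of (c) are odd, of weight at most $5$ and of degree at least $14$. They are therefore combinations of the products $p_lT_{ijk}$, and lie in $\cO$. Now the relations $(ii,k)$ give $QT_{iik}\in\cO$, the relation $(01,2)$ gives $QT_{012}\in\cO$, and the relations $(ij,0)$ with $i<j$ give $p_0L_0,p_1L_0,p_2L_0\in\cO$.

The lower terms of (d) and (e) involve only products already treated, or, for the last relation, those treated by (d). By parity and degree we obtain in turn $T_{ijk}L_0\in\cE$, $QL_0\in\cO$ and $L_0^2\in\cE$. So $\cE+\cO+\CC L_0$ is a subring containing all the generators.

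\smallskip
\emph{Step 2: $\cO$ is spanned by $23$ monomials.}
The only odd monomials of weight less than $5$ are the $T_{ijk}$ and the $L_i$, of degree at most $11$. Hence, apart from~\eqref{eq:elim}, the relations (a) have no lower terms in $\cB$. We compare coefficients in
\[
(p_k\xi_j+p_j\xi_k)\,T_{xxj}=(p_k\xi_i+p_i\xi_k)\,T_{xxi}.
\]
The four monomials free of $\xi_k$ show that $p_k$ kills $T_{iii},T_{iij},T_{ijj},T_{jjj}$, with the two exceptions $p_1T_{000}$ and $p_2T_{000}$. The monomials $\xi_k^3$, $\xi_i^2\xi_k$, $\xi_i\xi_j\xi_k$ and $\xi_i\xi_k^2$ give
\begin{align*}
p_jT_{jkk}&=p_iT_{ikk},& p_jT_{iij}&=2p_kT_{iik}+p_iT_{iii},\\
p_jT_{ijj}&=p_iT_{iij},& 2p_jT_{ijk}&=p_kT_{ikk}+2p_iT_{iik}.
\end{align*}
Index the coefficients of $T$ by the $\beta\in\mathbb N^3$ with $|\beta|=3$, and rescale them:
\[
u_{3e_i}=-T_{iii},\qquad u_{2e_i+e_j}=T_{iij}\quad(i\ne j),\qquad u_{(1,1,1)}=\tfrac23T_{012}.
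\]
The four equations, for the three cyclic permutations $(i,j,k)$, say that for $|\gamma|=2$ the product
\begin{equation}\label{eq:u}
u_\gamma:=p_l\,u_{\gamma+e_l}
\end{equation}
does not depend on $l$. As the $p_l$ commute, \eqref{eq:u} also defines $u_\gamma$ unambiguously for $|\gamma|=1$ and $\gamma=0$. Moreover,
\begin{equation}\label{eq:kill}
p_ku_\gamma=0\qquad\text{if }\gamma_k=0\text{ and }\gamma\ne3e_0.
\end{equation}
We have seen this for $|\gamma|=3$. For $|\gamma|=3-n<3$ it follows from $u_\gamma=p_l^nu_{\gamma+ne_l}$ with $l\notin\{0,k\}$.

So the $19$ elements $u_\gamma$ with $\gamma\neq3e_0$ span a $\CC[p]$-module, and it contains $p_0T_{000}$. Next, the relations (c) of degree $16$ have no lower terms, since $p_lT_{ijk}$ has degree at most $15$. Those labelled $(01,1)$ and $(11,0)$ give $p_2L_1=QT_{011}=0$, that is, $p_2^2T_{000}=0$. Likewise $(02,2)$ and $(22,0)$ give $p_1^2T_{000}=0$. Hence $\cO$ is spanned by
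\[
T_{ijk},\quad p_0T_{0jk},\quad p_0^2T_{00k},\quad p_0^3T_{000},\quad p_1T_{000},\quad p_2T_{000},\quad p_1p_2T_{000}.
\]

\smallskip
\emph{Step 3: $\cE$ is spanned by $24$ monomials.}
Put $x=y=z=(\lambda,s,t)$ in Lemma~\ref{lem:G}. The coefficients of $E_2$ then have degree at least $12$, with equality only at $\lambda^6$. The omitted terms have degree at most $12$, with equality only for $p_0^2$. So, for some $c\in\CC$,
\begin{equation}\label{eq:T2}
T_{xxx}^2=P_{xx}^3+6\lambda^4QP_{xx}+c\lambda^6p_0^2,\qquad P_{xx}=2(p_0st+p_1\lambda t+p_2\lambda s).
\end{equation}

We claim that $u_\beta u_\gamma\in\CC p_0^3$ whenever $|\beta|=3$ and $|\gamma|=2$. If $\beta$ is neither $(1,1,1)$ nor $3e_0$, choose $l$ with $\beta_l=0$. Then $u_\beta u_\gamma=p_lu_\beta u_{\gamma+e_l}=0$ by~\eqref{eq:kill}. In the two other cases we use the identity $u_\beta u_\gamma=u_{\gamma+e_l}u_{\beta-e_l}$, which holds by~\eqref{eq:u} when $\beta_l>0$. For $\beta=(1,1,1)$, one of $l=1,2$ leads to the first case, so the product is zero. For $\beta=3e_0$, the choice $l=0$ shows that the product is zero unless $\gamma=2e_0$, and then it is $p_0T_{000}^2=cp_0^3$. This proves the claim.

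By \eqref{eq:u}, \eqref{eq:kill} and the claim, multiplication by any $p_k$ sends every coefficient of $T_{xxx}^2$, other than that of $\lambda^6$, into $\CC p_0^3$. By~\eqref{eq:T2}, these coefficients include nonzero multiples of $p_0Q,p_1Q,p_2Q$ and of all ten cubic monomials in $p_0,p_1,p_2$. Hence $\cE$ is spanned by $Q,p_0Q,p_1Q,p_2Q$ and the $20$ monomials of degree at most $3$ in $p_0,p_1,p_2$.
\end{proof}

\subsection{Outcome}
Solve the two relations~\eqref{eq:elim} for $L_1$ and $L_2$, and substitute the results in the other relations (a)--(e). This leaves
\[
22+56+15+10+2=105
\]
polynomials in $S_0=\CC[a_3,\dots,a_{32}]$. Their degrees range from $12$ to $20$, and the last one has bidegree $(10,10)$. Let $I$ be the ideal that they generate.

\begin{theorem}\label{th:main}
The generators of Appendix~\ref{app:gen} induce an isomorphism
\[
C_{42}\cong\CC[a_1,a_2]\otimes\frac{\CC[a_3,\dots,a_{32}]}{I}.
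\]
\end{theorem}

\begin{proof}
We have $S_0/I\cong S/J$. By Proposition~\ref{prop:48} and the graded Nakayama lemma, the monomials of Appendix~\ref{app:sec} generate $S/J$ as a $\cP$-module. This gives graded surjections
\[
\cP^{\oplus48}\longrightarrow S/J\longrightarrow R,
\]
where the basis of the free module carries the degrees of those monomials. These degrees are counted by $h(q)$, so the free module has Hilbert series~\eqref{eq:hilb}, as does $R$. Both maps are therefore isomorphisms.
\end{proof}

\subsection{Final considerations}
The ideal $I$ is the kernel of $\CC[a_3,\dots,a_{32}]\to R$, so it is the ideal of~\cite{EGT}. Our generators are given by formulas, whereas theirs are expanded in an ancillary file, and we have not compared the two lists term by term. We also do not revisit their additional observation that eight relations generate $I$ under two Poisson derivations.

The proof does show that $105$ is minimal, and it gives a linear test for any other list of relations. For a homogeneous $r\in I$, define its \emph{truncation} by setting $a_3,\dots,a_{15},a_{18},a_{20}$ to zero and, if $\deg r\ge17$, keeping only the terms quadratic in the remaining $15$ variables. Let $\mathfrak m=(a_3,\dots,a_{32})$. The remaining variables have degrees $5$ to $10$ and $I$ starts in degree $12$, so truncation kills $\mathfrak mI$.

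In degrees at most $16$ there are $1+15+83+10=109$ monomials in these variables, counted by number of factors, and $41$ monomials in Appendix~\ref{app:sec}. So the truncations of these degrees span a space of dimension $68$. In degrees at least $17$, each monomial of Appendix~\ref{app:sec} has at least three factors. So all $37$ quadratic monomials of these degrees are truncations. Truncation thus has rank $105$, and $\dim I/\mathfrak mI=105$. Consequently, $105$ homogeneous relations generate $I$ if and only if their truncations are linearly independent.

\subsection{\texorpdfstring{Hironaka decomposition for $C_{42}$}{Hironaka decomposition for C42}}
For $i\ge15$, the parity of $a_i$ is that of the exponent of $[A,B]$ in it. Comparing bidegrees and parities, we find that modulo the primary variables $p_2,p_1,p_0,Q,L_0$ are nonzero multiples of $a_{16},a_{17},a_{19},a_{27},a_{32}$. In the same way the $T_{ijk}$, with $i\le j\le k$ in lexicographic order, are nonzero multiples of $a_{21},\dots,a_{26},a_{28},\dots,a_{31}$. The proof of Theorem~\ref{th:main} therefore gives the following result, obtained in~\cite{EGT} with a different basis.

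\begin{corollary}
Over $\CC[a_1,\dots,a_{15},a_{18},a_{20}]$, the module $C_{42}$ is free of rank $48$. The monomials of Appendix~\ref{app:sec} form a basis, also after each factor is replaced by the corresponding $a_i$.
\end{corollary}

\appendix

\section{Generators}\label{app:gen}

Here $C=[A,B]=AB-BA$.

\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{cl}
\toprule
Degree & Generators\\ \midrule
1 & $a_1=\Tr(X)$, $a_2=\Tr(Y)$\\
2 & $a_3=\Tr(A^2)$, $a_4=\Tr(AB)$, $a_5=\Tr(B^2)$\\
3 & $a_6=\Tr(A^3)$, $a_7=\Tr(A^2B)$, $a_8=\Tr(AB^2)$, $a_9=\Tr(B^3)$\\
4 & $a_{10+j}=\Tr(A^{4-j}B^j)$ for $0\le j\le4$, \ $a_{15}=\frac12\Tr(C^2)$\\
5 & $a_{16}=\Tr(C^2A)$, $a_{17}=\Tr(C^2B)$\\
6 & $a_{18}=\Tr(C^2A^2)$, $a_{19}=\Tr(C^2(AB+BA))$,\\
  & $a_{20}=\Tr(C^2B^2)$, $a_{21}=\frac13\Tr(C^3)$\\
7 & $a_{22}=\Tr(C^3A)$, $a_{23}=\Tr(C^3B)$\\
8 & $a_{24}=\Tr(C^3A^2)$, $a_{25}=\frac12\Tr(C^3(AB+BA))$,\\
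  & $a_{26}=\Tr(C^3B^2)$, $a_{27}=\frac12\Tr(C^4)$\\
9 & $a_{28}=\Tr(C^3A^3)$, $a_{29}=\frac13\Tr(C^3(A^2B+ABA+BA^2))$,\\
  & $a_{30}=\frac13\Tr(C^3(AB^2+BAB+B^2A))$, $a_{31}=\Tr(C^3B^3)$\\
10 & $a_{32}=\Tr(C^3(A^2B^2-AB^2A-BA^2B+B^2A^2))$\\
\bottomrule
\end{tabular}
\end{center}

\section{Secondary invariants}\label{app:sec}

\begin{center}
\begin{tabular}{cll}
\toprule
Degree & Even & Odd\\ \midrule
0 & $1$ & \\
5 & $p_1$, $p_2$ & \\
6 & $p_0$ & $T_{000}$\\
7 & & $T_{001}$, $T_{002}$\\
8 & $Q$ & $T_{011}$, $T_{012}$, $T_{022}$\\
9 & & $T_{111}$, $T_{112}$, $T_{122}$, $T_{222}$\\
10 & $p_1^2$, $p_1p_2$, $p_2^2$ & $L_0$\\
11 & $p_0p_1$, $p_0p_2$ & $p_1T_{000}$, $p_2T_{000}$\\
12 & $p_0^2$ & $p_0T_{000}$\\
13 & $p_1Q$, $p_2Q$ & $p_0T_{001}$, $p_0T_{002}$\\
14 & $p_0Q$ & $p_0T_{011}$, $p_0T_{012}$, $p_0T_{022}$\\
15 & $p_1^3$, $p_1^2p_2$, $p_1p_2^2$, $p_2^3$ & \\
16 & $p_0p_1^2$, $p_0p_1p_2$, $p_0p_2^2$ & $p_1p_2T_{000}$\\
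17 & $p_0^2p_1$, $p_0^2p_2$ & \\
18 & $p_0^3$ & $p_0^2T_{000}$\\
19 & & $p_0^2T_{001}$, $p_0^2T_{002}$\\
24 & & $p_0^3T_{000}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ADS} H.~Aslaksen, V.~Drensky, and L.~Sadikova, \emph{Defining relations of invariants of two $3\times3$ matrices}, J. Algebra \textbf{298} (2006), 41--57.

\bibitem{Be} A.~Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. \textbf{164} (1990), 211--235.

\bibitem{BS} A.~Berele and J.~R. Stembridge, \emph{Denominators for the Poincar\'e series of invariants of small matrices}, Israel J. Math. \textbf{114} (1999), 157--175.

\bibitem{Do} D.~\v{Z}. \DJ okovi\'c, \emph{Poincar\'e series of some pure and mixed trace algebras of two generic matrices}, J. Algebra \textbf{309} (2007), 654--671; arXiv:math/0609262.

\bibitem{DD} M.~Domokos and V.~Drensky, \emph{Defining relation for semi-invariants of three by three matrix triples}, arXiv:1101.3178.

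\bibitem{DL} V.~Drensky and R.~La~Scala, \emph{Defining relations of low degree of invariants of two $4\times4$ matrices}, Internat. J. Algebra Comput. \textbf{19} (2009), 107--127; arXiv:0708.3583.

\bibitem{DS} V.~Drensky and L.~Sadikova, \emph{Generators of invariants of two $4\times4$ matrices}, C. R. Acad. Bulgare Sci. \textbf{59} (2006), 477--484; arXiv:math/0503146.

\bibitem{Du1} B.~Dubrovin, \emph{Approximating tau-functions by theta-functions}, arXiv:1807.03377.

\bibitem{Du2} B.~Dubrovin, \emph{Algebraic spectral curves over $\mathbb Q$ and their tau-functions}, arXiv:1807.11258.

\bibitem{EGT} F.~Eshmatov, X.~Garc\'ia-Mart\'inez, and R.~Turdibaev, \emph{Noncommutative Poisson structure and invariants of matrices}, Adv. Math. \textbf{469} (2025), 110212; arXiv:2402.06909.

\bibitem{Fay} J.~D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math., vol.~352, Springer, 1973.

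\bibitem{Fi} E.~Fischer, \emph{\"Uber die Differentiationsprozesse der Algebra}, J. Reine Angew. Math. \textbf{148} (1918), 1--78.

\bibitem{Na} K.~Nakamoto, \emph{The structure of the invariant ring of two matrices of degree $3$}, J. Pure Appl. Algebra \textbf{166} (2002), 125--148.

\bibitem{Pr} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{Ra} Yu.~P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 723--756.

\bibitem{T1} Y.~Teranishi, \emph{The ring of invariants of matrices}, Nagoya Math. J. \textbf{104} (1986), 149--161.

\bibitem{T2} Y.~Teranishi, \emph{Linear Diophantine equations and invariant theory of matrices}, Adv. Stud. Pure Math. \textbf{11} (1987), 259--275.

\end{thebibliography}

\end{document}
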